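\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}

\begin{document}

\title{Operated monoids, two-sided multiplications and Motzkin paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo proved that decorated Motzkin paths form the free operated monoid on a set, and that the peak-free ones form the free operated semigroup. We give a short proof which uses neither a unique decomposition of paths nor a recursive construction of morphisms. It rests on a Cayley theorem: every operated monoid embeds in a monoid where the operators become two-sided multiplications. The required morphism is then the restriction of a homomorphism defined on an ordinary free monoid. The descriptions of the free objects by bracketed words and by rooted forests follow.
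\end{abstract}

\maketitle

\tableofcontents

\noindent
{\bf Key words:} operated monoids, operated semigroups, free objects, Cayley representation, Motzkin paths, bracketed words, planar rooted forests.

\section{Introduction}

\subsection{Motivation}
Identities involving a product and some operators, such as the Leibniz rule and the Rota--Baxter identity, are written in a free operated monoid or in its linear span. Guo~\cite[Theorem~2.1]{Gu} realized this monoid by decorated Motzkin paths, and derived from this its descriptions by bracketed words and rooted forests. These models are now standard tools in rewriting and Gr\"obner--Shirshov theory~\cite{BCQ,GZ}, in the study of Hopf algebras of trees~\cite{GGZ}, and in enumeration~\cite{AB}. Words with balanced brackets had been used earlier for the free semigroup with one unary operation, for instance by Clifford~\cite{Cl}.

The substance of Guo's theorem is that a path can be evaluated in any operated monoid, and that this evaluation is a morphism. The proof in~\cite{Gu} filters the paths by height, factors them uniquely into indecomposables, builds a homomorphism at each height and takes a direct limit. The shortest alternative known to us is the folklore argument by first return to the axis. There one shows that the first return decomposition exists and is unique, defines the evaluation by recursion on it, and proves by a further induction that the result is multiplicative. Well-matched words in automata theory have a closely related universal property~\cite{CKL}, and in~\cite[Proposition~3.7]{GG} the morphism is again defined by recursion on the structure of the word.

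In this paper we evaluate each step of a path separately. An up step or a down step has no value in the given operated monoid $H$, but it has one in a larger monoid, where the operators of $H$ take the form
\[
\alpha_\omega(h)=u_\omega\, h\, d .
\]
The value of a path is then the product of the values of its steps, which is well defined and multiplicative from the outset. Uniqueness of the decomposition, the recursion and the proof of multiplicativity are thus all replaced by the one-line computation in Lemma~\ref{lem:cayley}. The only fact about paths that we use is that they are generated by the level steps.

The ideas behind Lemma~\ref{lem:cayley} are classical. It combines Cayley's representation with the evaluation of a bracketed expression on a stack, which goes back to Samelson and Bauer~\cite{SB}. Using an action to avoid verifications on normal forms is van der Waerden's device~\cite{vdW}. The closest embedding result that we know is the Cohn--Rebane theorem~\cite{Co,Re}, which realizes the operations of a universal algebra inside a semigroup by means of products with fixed elements. Lemma~\ref{lem:cayley} is a variant in which the given associative product is also preserved. We do not know of an earlier use of such an embedding to prove Guo's theorem.

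\subsection{Definitions and examples}
We follow the terminology of~\cite{Gu}. Fix a set $\Omega$.

\begin{defn}
An {\bf $\Omega$-operated semigroup} (resp.\ {\bf monoid}) is a semigroup (resp.\ monoid) $H$ with arbitrary maps $\alpha_\omega:H\to H$, $\omega\in\Omega$. A {\bf morphism} is a semigroup (resp.\ monoid) homomorphism commuting with the operator of each index $\omega$. An {\bf $\Omega$-operated $\bfk$-algebra}, unitary or not, is defined likewise, with linear operators and linear morphisms.
\end{defn}

\begin{defn}
In any of these categories, an object $G$ with a map $j:X\to G$ is {\bf free} on the set $X$ if, for every object $H$ and every map $f:X\to H$, exactly one morphism $\bar f:G\to H$ satisfies $\bar f\circ j=f$.
\end{defn}

\begin{exam}\label{ex:words}
Elements $u_\omega,d_\omega$ of a monoid $T$ define operators $t\mapsto u_\omega\,t\,d_\omega$ on $T$, which we call {\bf two-sided multiplications}. In particular, given a set $X$, let $A^*$ be the free monoid on the alphabet
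\[
A=X\sqcup\{U_\omega\mid\omega\in\Omega\}\sqcup\{D_\omega\mid\omega\in\Omega\}.
\]
We regard $A^*$ as an $\Omega$-operated monoid with the operators $w\mapsto U_\omega\,w\,D_\omega$.
\end{exam}

\subsection{Outline of the paper}
Section~\ref{sec:paths} contains the complete proof of Guo's theorem (Theorem~\ref{thm:main}) and its linear version (Corollary~\ref{co:linear}). Sections~\ref{sec:words} and~\ref{sec:trees} deduce the other freeness theorems for operated monoids and semigroups in~\cite{Gu}, for bracketed words (Theorem~\ref{thm:words}) and for rooted forests (Theorem~\ref{thm:trees}). None of the cited results is used in a proof. We do not revisit the application to Rota--Baxter algebras in~\cite{Gu}, which depends on the separate construction in~\cite{EG}.

\medskip
\noindent
{\bf Notations:} We write $\NN=\{0,1,2,\ldots\}$, and $\bfk$ is a commutative unitary ring. The identity of a monoid is denoted by $1$. Maps are composed from right to left. The sets $X$ and $\Omega$ are arbitrary, and a semigroup may be empty.

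\section{Freeness in terms of Motzkin paths}\label{sec:paths}

A {\bf Motzkin path} of length $n\geq 0$ goes from $(0,0)$ to $(n,0)$ by {\bf up steps} $(1,1)$, {\bf down steps} $(1,-1)$ and {\bf level steps} $(1,0)$, and never passes below the horizontal axis. An up step and a later down step form a {\bf matching pair} if the part between them is a translate of a Motzkin path. The path is {\bf $(X,\Omega)$-decorated} if its level steps are labelled by elements of $X$ and its other steps by elements of $\Omega$, with equal labels on the two steps of each matching pair. Let $\calp(X,\Omega)$ be the set of decorated Motzkin paths.

A {\bf peak} is an up step directly followed by a down step. Let $\call(X,\Omega)$ be the set of {\bf peak-free} decorated paths, namely those of positive length with no peak. The decorated {\bf Dyck paths} are those with no level step, so they form the set $\cald(\Omega)=\calp(\emptyset,\Omega)$.

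We write a path as the list of its steps, using $U_\omega$, $D_\omega$ and $x$ for an up, down and level step with the indicated label. Thus
\[
X\subseteq\call(X,\Omega)\subseteq\calp(X,\Omega)\subseteq A^*.
\]
The {\bf link product}, which places two paths end to end, is the product of $A^*$. The {\bf raising operators} are the operators $w\mapsto U_\omega wD_\omega$ of Example~\ref{ex:words}. Linking creates no new matching pair, and raising creates only the outer one, so $\calp(X,\Omega)$ is an $\Omega$-operated monoid. A Motzkin path cannot start with a down step or end with an up step, so these operations create no peak from paths of positive length. Hence $\call(X,\Omega)$ is an $\Omega$-operated semigroup.

\begin{theorem}[{Guo~\cite[Theorem~2.1]{Gu}}]\label{thm:main}
Let $X$ and $\Omega$ be sets. With the link product, the raising operators and the inclusion of $X$,
\begin{enumerate}
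\item\label{it:mon} $\calp(X,\Omega)$ is the free $\Omega$-operated monoid on $X$;
\item\label{it:sg} $\call(X,\Omega)$ is the free $\Omega$-operated semigroup on $X$;
\item\label{it:dyck} $\cald(\Omega)$ is the free $\Omega$-operated monoid on the empty set.
\end{enumerate}
\end{theorem}

We need one lemma about paths and one about the target of the morphism.

\begin{lemma}\label{lem:gen}
The set $X$ generates $\calp(X,\Omega)$ as an $\Omega$-operated monoid, and $\call(X,\Omega)$ as an $\Omega$-operated semigroup.
\end{lemma}

\begin{proof}
We use induction on the length. A path of length at most one lies in $X$ or is the identity, which is not in $\call(X,\Omega)$. Let $w$ be a longer path. If $w$ meets the axis at an interior vertex, then cutting it there gives $w=w'w''$. Otherwise its first and last steps form a matching pair, so $w=U_\omega w'D_\omega$. In both cases the pieces are shorter decorated Motzkin paths. If $w$ is peak-free, then so are the pieces: they have no peak, and they have positive length because $w\neq U_\omega D_\omega$.
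\end{proof}

\begin{lemma}\label{lem:cayley}
Every $\Omega$-operated monoid (resp.\ semigroup) $H$ is a submonoid (resp.\ subsemigroup) of a monoid $T$ having elements $d$ and $u_\omega$, $\omega\in\Omega$, such that
\begin{equation}\label{eq:inner}
u_\omega\,h\,d=\alpha_\omega(h)\qquad\text{for all } h\in H,\ \omega\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
In the semigroup case, first adjoin an identity to $H$ and put $\alpha_\omega(1)=1$. So we may assume that $H$ is a monoid. Let $T$ be the monoid of all maps $H^{\NN}\to H^{\NN}$. For $a=(a_0,a_1,\ldots)\in H^{\NN}$, put
\begin{align*}
h(a)&=(ha_0,\,a_1,\,a_2,\ldots),\qquad h\in H,\\
d(a)&=(1,\,a_0,\,a_1,\ldots),\\
u_\omega(a)&=(\alpha_\omega(a_0)\,a_1,\,a_2,\,a_3,\ldots).
\end{align*}
The first formula is an action of $H$. It is faithful, as one sees by taking $a_0=1$, so it identifies $H$ with a submonoid of $T$. Finally,
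\[
(u_\omega\,h\,d)(a)=u_\omega(h,\,a_0,\,a_1,\ldots)=(\alpha_\omega(h)\,a_0,\,a_1,\ldots),
\]
which is Eq.~\eqref{eq:inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (\ref{it:dyck}) is the case $X=\emptyset$ of (\ref{it:mon}). We prove (\ref{it:mon}) and (\ref{it:sg}) together. Let $\calq$ be $\calp(X,\Omega)$ (resp.\ $\call(X,\Omega)$), and let $f$ be a map from $X$ to an $\Omega$-operated monoid (resp.\ semigroup) $H$. Take $T\supseteq H$ as in Lemma~\ref{lem:cayley}, and let $\theta:A^*\to T$ be the monoid homomorphism given on letters by
\[
\theta(x)=f(x),\qquad \theta(U_\omega)=u_\omega,\qquad \theta(D_\omega)=d.
\]
If $\theta(w)\in H$, then Eq.~\eqref{eq:inner} gives
\[
\theta(U_\omega wD_\omega)=u_\omega\,\theta(w)\,d=\alpha_\omega(\theta(w))\in H.
\]
So $\theta^{-1}(H)$ is an $\Omega$-operated submonoid (resp.\ subsemigroup) of $A^*$ containing $X$, and $\theta$ restricts to a morphism from it to $H$. By Lemma~\ref{lem:gen} it contains $\calq$. Thus $\bar f=\theta|_{\calq}$ is a morphism extending $f$. It is the only one, since $X$ generates $\calq$.
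\end{proof}

\begin{exam}
The sequence $a$ serves as a stack. Reading a path from right to left, a down step opens a new entry, a level step multiplies the top entry, and an up step applies its operator to the top entry and merges it into the next. For $w=U_\omega\,xy\,D_\omega$ we get
\begin{align*}
a&\longmapsto(1,a_0,\ldots)\longmapsto(f(y),a_0,\ldots)\longmapsto(f(x)f(y),a_0,\ldots)\\
&\longmapsto\big(\alpha_\omega(f(x)f(y))\,a_0,\,a_1,\ldots\big),
\end{align*}
so $\bar f(w)=\alpha_\omega(f(x)f(y))$.
\end{exam}

Taking $\Omega$ to be a singleton gives the statements for one operator~\cite[Corollary~2.2]{Gu}. Passing to linear spans gives~\cite[Corollary~2.3]{Gu}:

\begin{coro}\label{co:linear}
The linear span $\bfk\calp(X,\Omega)$ (resp.\ $\bfk\call(X,\Omega)$) is the free unitary (resp.\ nonunitary) $\Omega$-operated $\bfk$-algebra on $X$. In particular, $\bfk\cald(\Omega)$ is the free unitary one on the empty set.
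\end{coro}

\begin{proof}
Let $R$ be an algebra of the relevant kind. By linearity, the morphisms from the span to $R$ are exactly the linear extensions of the morphisms from its basis to the multiplicative operated monoid (resp.\ semigroup) of $R$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Freeness in terms of bracketed words}\label{sec:words}

In~\cite{Gu}, the {\bf decorated Motzkin words} are the elements of the $\Omega$-operated submonoid of $A^*$ generated by $X$. By Lemma~\ref{lem:gen} this submonoid is $\calp(X,\Omega)$, so it is free. For the remaining models we isolate the retraction argument of~\cite[Theorems~3.4 and~4.2]{Gu}.

\begin{lemma}\label{lem:recog}
Let $G$ be an $\Omega$-operated monoid (resp.\ semigroup) generated by the image of a map $j:X\to G$. Let $c:G\to A^*$ be a morphism with $c(j(x))=x$ for all $x\in X$. Then $c$ is an isomorphism onto $\calp(X,\Omega)$ (resp.\ $\call(X,\Omega)$). In particular, $G$ is free on $X$.
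\end{lemma}

\begin{proof}
The image $c(G)$ is generated by $X$, so it is the stated set of paths by Lemma~\ref{lem:gen}. Theorem~\ref{thm:main} provides a morphism $\bar\jmath:c(G)\to G$ extending $j$. The morphism $\bar\jmath\circ c$ fixes the generators of $G$, so it is the identity, and $c$ is injective.
\end{proof}

Let $\calm_0$ be the free monoid on $X$. Let $\calm_{n+1}$ be the free monoid on $X$ together with new letters $\lc w\rc_\omega$, for $w\in\calm_n$ and $\omega\in\Omega$. These monoids form an increasing chain. Their union $\calm(X,\Omega)$, with the operators $w\mapsto\lc w\rc_\omega$, is the $\Omega$-operated monoid of {\bf unitary bracketed words}. Using free semigroups throughout gives the $\Omega$-operated semigroup $\cals(X,\Omega)$ of {\bf nonunitary bracketed words}.

\begin{theorem}[{\cite[Theorem~3.4 and Corollary~3.6]{Gu}}]\label{thm:words}
There are isomorphisms $\calm(X,\Omega)\cong\calp(X,\Omega)$ and $\cals(X,\Omega)\cong\call(X,\Omega)$ fixing $X$. Hence $\calm(X,\Omega)$ (resp.\ $\cals(X,\Omega)$) is the free $\Omega$-operated monoid (resp.\ semigroup) on $X$.
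\end{theorem}

\begin{proof}
By induction on $n$, each $\calm_n$ lies in the operated submonoid generated by $X$. Define homomorphisms $c_n:\calm_n\to A^*$ on letters by
\[
c_n(x)=x,\qquad c_{n+1}(\lc w\rc_\omega)=U_\omega\,c_n(w)\,D_\omega.
\]
By induction $c_{n+1}$ extends $c_n$. The resulting map on $\calm(X,\Omega)$ is a morphism, and Lemma~\ref{lem:recog} applies to it. Replacing monoids by semigroups proves the assertion for $\cals(X,\Omega)$.
\end{proof}

\section{Freeness in terms of planar rooted forests}\label{sec:trees}

Consider planar rooted trees with leaves labelled by $X$ and all other vertices labelled by $\Omega$. The vertex of a one-vertex tree counts as a leaf, and such a tree is written $\bullet_x$. A {\bf forest} is a nonempty finite sequence of these trees. The set $\calf(X,\Omega)$ of forests is an $\Omega$-operated semigroup under concatenation and the {\bf grafting operators} $F\mapsto\lc F\rc_\omega$, where $\lc F\rc_\omega$ is the tree with root label $\omega$ whose branches are the trees of $F$.

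\begin{theorem}[{\cite[Theorem~4.2]{Gu}}]\label{thm:trees}
There is an isomorphism $\calf(X,\Omega)\cong\call(X,\Omega)$ sending $\bullet_x$ to $x$. Hence $\calf(X,\Omega)$ is the free $\Omega$-operated semigroup on $X$, and $\bfk\calf(X,\Omega)$ is the free nonunitary $\Omega$-operated $\bfk$-algebra on $X$.
\end{theorem}

\begin{proof}
A forest with more than one vertex is a product of smaller forests or the grafting of a smaller forest. So the trees $\bullet_x$ generate $\calf(X,\Omega)$. Traverse the trees of a forest from left to right, depth first. Write $x$ at a leaf labelled $x$. At any other vertex, labelled $\omega$, write $U_\omega$ before visiting its branches and $D_\omega$ afterwards. The word $c(F)\in A^*$ so obtained satisfies
\[
c(\bullet_x)=x,\qquad c(FF')=c(F)\,c(F'),\qquad c(\lc F\rc_\omega)=U_\omega\,c(F)\,D_\omega.
\]
The theorem follows from Lemma~\ref{lem:recog} and Corollary~\ref{co:linear}.
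\end{proof}

\end{document}
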